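# The failure probability for random simplicial faces of the elliptope

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotic probability that $r$ uniformly random vertices of the set of $n\times n$ correlation matrices fail to generate a simplicial face of dimension $r-1$. The formula is uniform over the whole feasible range $n\ge N=1+\binom r2$. At $n=N$ it equals $(1+o(1))\binom N2 2^{1-r}$; the best previous upper bound was $r^{-1/2+o(1)}$. We also treat biased vertices, and we prove a conjecture of Luh on random Boolean tensor powers.

## 1. Introduction

The elliptope $\mathcal E_n$ is the set of $n\times n$ positive semidefinite matrices with unit diagonal. Let $\xi_1,\dots,\xi_r\in\{\pm1\}^n$ have independent entries, each equal to $+1$ with probability $p$. Put
$$\mathcal P_p(r,n)=\mathbb P\big(\operatorname{conv}\{\xi_a\xi_a^{\mathsf T}:a\le r\}\text{ is not a simplicial face of }\mathcal E_n\text{ of dimension }r-1\big).$$
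Laurent and Poljak [LP] showed that simplicial faces of this dimension exist only if $n\ge N:=1+\binom r2$.

**Previous results.** Tropp [Tr] proved that
$$\mathcal P_p(r,n)\le 4\exp\big((r^2-cp^2(1-p)^2n)/4\big),\qquad c=0.0003.$$
For $p=1/2$, Luh [Lu] recently reached the exact threshold:
$$\mathcal P_{1/2}(r,N)=O(r^{-1/2}\log^C r).$$
This sharpened a rank estimate of Abbe, Shpilka and Wigderson [ASW] and answered a question of Baldi and Vershynin [BV]. Luh proved the analogous bound for tensor powers of every fixed degree, and conjectured that the true probability is $2^{-r+o(r)}$.

**New results.** Let $\mathcal D(r,n)$ be the probability that $n$ independent uniform draws from $2^{r-1}$ objects give fewer than $N$ distinct objects.

**Theorem 1.** *As $r\to\infty$, uniformly in $n\ge N$,*
$$\mathcal P_{1/2}(r,n)=(1+o(1))\Big[\mathcal D(r,n)+\frac{r^4}{2}\Big(\frac34\Big)^n\Big].$$
*Moreover, for every $\varepsilon>0$,*
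$$\mathcal P_{1/2}(r,N)=\binom N2 2^{1-r}+O_\varepsilon(N^{1+\varepsilon}2^{-r}).$$

The first term comes from rows of $[\xi_1\cdots\xi_r]$ that agree up to sign. The second comes from identities $(\xi_a\pm\xi_b)\odot(\xi_c\pm\xi_d)=0$, where $\odot$ is the entrywise product. For fixed $k$, the theorem gives $\mathcal P_{1/2}(r,N+k)\sim(N^22^{-r})^{k+1}/(k+1)!$.

**Theorem 2.** *Fix $p\in(0,1)$.*

*(a) If $p\ne1/2$, then $\mathcal P_p(r,N)=(1+o(1))\binom N2\,(p^2+(1-p)^2)^r$.*

*(b) For large $r$ and all $n\ge N$, we have $-\log\mathcal P_p(r,n)=\Theta_p(\min\{r(n-N+1),\,n\})$.*

**Theorem 3 (Luh's conjecture).** *Fix $d\ge2$. The $d$-th tensor powers of $\sum_{i\le d}\binom{r-1}{i}$ independent uniform points of $\{\pm1\}^r$ are linearly dependent with probability $2^{-r+o(r)}$.*

The case $d=1$ of the conjecture is Tikhomirov's theorem [Ti].

**Method.** Failure means that a nonzero integer polynomial vanishes at $n$ random points of a Boolean cube. We follow its zero set modulo $2,4,8,\dots$ and show that each step essentially halves this set, until only $N^{1+\varepsilon}$ points remain outside a set of small rank.

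Counting exceptional polynomials at the first bad scale is a 2-adic form of Tikhomirov's inversion of randomness [Ti]. The use of typical points for biased measures follows Jain, Sah and Sawhney [JSS]. Hu, Song and Wu [HSW] proved the analogous asymptotic for matrices with independent entries, also using moments of growing order. High moments of the bias of a polynomial appear in [BHL], and Section 5 is in the spirit of the deletion method [JR].

## 2. Preliminaries

Put $m=r-1$ and $\Omega=\{0,1\}^m$. In Sections 2 and 3 we fix any degree $d\ge2$ and put $N=\sum_{i\le d}\binom mi$. For $d=2$ this is the previous $N$.

Let $\phi(x)\in\{0,1\}^N$ list the multilinear monomials of degree at most $d$. We identify a vector $f$ with the polynomial $f(x)=\langle f,\phi(x)\rangle$, and write $Z(f)$ for its zero set in $\Omega$.

Linear-algebra terms for a list of points refer to the vectors $\phi(x)$, over $\mathbb Q$ unless stated otherwise. *Nullity* is length minus rank. A *circuit* is a minimally dependent list. A member of a list is *redundant* if it lies in the span of the others. We also use these terms modulo a subspace $H$. For each proper subspace of $\mathbb Q^N$, fix a primitive integer vector orthogonal to it, called its *normal*.

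**Reduction.** By [LP] and Kueng and Tropp [KT], the convex hull above is a simplicial face of dimension $r-1$ if and only if the vectors $\mathbf 1$ and $\xi_a\odot\xi_b$ ($a<b$) are linearly independent.

To the $i$-th row $w$ of $[\xi_1\cdots\xi_r]$, attach the point $x_i\in\Omega$ with bits $(1-w_aw_r)/2$, $a\le m$. The functions $1$ and $w_aw_b$ span the quadratic polynomials in these bits. Hence, with $d=2$,
$$\mathcal P_p(r,n)=\mathbb P(\operatorname{rank}(x_1,\dots,x_n)<N).$$
The same substitution turns Theorem 3 into a statement about $N$ uniform points in degree $d$.

Throughout, random points are independent with a common law $\mu$. This law is a mixture of product measures in which each bit takes each value with probability at least a fixed $b>0$. In the model above, condition on $w_r$ and take $b=\min(p,1-p)$. Constants may depend on the fixed parameters, $m$ is large, and $\mathrm e(y)=\exp(2\pi iy)$.

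Part (a) of the first lemma is a weak form of Wei's theorem [We].

**Lemma 2.1.** *The following hold over every field.*

*(a) A subset of $\Omega$ of rank at most $u$, where $u\ge1$, has at most $\exp(Cu^{1/d})$ points.*

*(b) A nonzero multilinear polynomial of degree at most $d$ vanishes with $\mu$-probability at most $1-b^d$.*

*(c) If a space of multilinear polynomials of degree at most $d-1$ has dimension at least $\delta m^{d-1}$, its common zero set has measure at most $e^{-c(\delta)m}$.*

*Proof.* Fix a graded monomial order. The standard monomials of $X\subset\Omega$ are those that are not leading monomials of polynomials vanishing on $X$. They are multilinear, are closed under division, and form a basis of the functions on $X$.

(a) At most $u$ standard monomials have degree at most $d$. Suppose that $\binom yi$ have degree $i>d$, with $y\ge i$ real. Lovász's form of the Kruskal–Katona theorem gives $\binom yd\le u$, so $i\le y\le du^{1/d}$. Sum over $i$.

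(b), (c) Consider polynomials whose leading monomials have disjoint supports $L_1,\dots,L_g$. Counting standard monomials bounds the uniform density of their common zeros by $\prod_i(1-2^{-|L_i|})$.

Each product component of $\mu$ can be sampled by making each bit uniform with probability $2b$ and freezing it at a suitable random value otherwise. A leading monomial with no frozen variable remains leading. So the common zeros have measure at most $\prod_i(1-b^{|L_i|})$.

This proves (b), in any number of variables. In (c) there are at least $\delta m^{d-1}$ distinct leading monomials, and each variable occurs in at most $m^{d-2}$ of them. So $\Omega(\delta m)$ of them are pairwise disjoint. ∎

Exposing points one at a time, (a) gives the following bound for $t$ independent points whose law has atoms at most $\alpha$:
$$\mathbb P(\text{nullity}\ge s)\le 2^t\big(\alpha\, e^{Ct^{1/d}}\big)^s.\tag{2.1}$$
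It holds over every field, and also for subprobability measures.

The next lemma uses Halász's Fourier method [Ha].

**Lemma 2.2.** *Fix $\delta\in(0,1)$. Let $q$ be a prime power, $A\ge1$ an integer, $t\ge4Am^{d-1}$, and $a_1,\dots,a_t$ units modulo $q$. Then for every $v$,*
$$\mathbb P\Big(\sum_i a_i\phi(x_i)\equiv v \bmod q\Big)\le\Big(\frac1q+\frac C{\sqrt A}\Big)^{(1-\delta)N}+e^{-c(\delta)AN}.$$
*In particular, there are constants $c_*,C_*>0$ such that this probability is at most*
$$R^{-c_*N}\qquad\text{whenever}\qquad R:=\min(q,\,t/m^{d-1})\ge C_*.\tag{2.2}$$

*Proof.* Condition on the mixture components, so that all bits are independent. Let $\ell$ be the prime dividing $q$. Let $\psi_j(x)$ list the $N_j\le m^{d-1}$ monomials of degree at most $d-1$ in the first $j-1$ bits. Put $g_j=\max(0,\lceil N_j-\delta'm^{d-1}\rceil)$. Since $\sum_jN_j=N-1$, a small constant $\delta'$ gives $\sum_jg_j\ge(1-\delta)N$.

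Form $2A$ disjoint groups of $2m^{d-1}$ points. If the vectors $\psi_j(x_i)$ in a group have rank below $g_j$ modulo $\ell$, then at least $m^{d-1}$ of them failed to raise the rank. By Lemma 2.1(c), this has probability at most $e^{-cN}$. Therefore, outside an event of probability $m4^Ae^{-cAN}$, the following holds for every $j$: there are $A$ disjoint sets of $g_j$ indices, on each of which the $\psi_j(x_i)$ are independent modulo $\ell$.

This property depends only on the first $j-1$ bits of the points. Condition on those bits, and assume it holds. The monomials whose last variable is the $j$-th give an equation
$$\sum_i x_{ij}\,a_i\psi_j(x_i)\equiv v_j\pmod q.$$
We have $|\mathbb E\,\mathrm e(x_{ij}y)|\le\exp(-4b\|y\|^2)$, where $\|y\|$ is the distance to $\mathbb Z$. For a uniform vector $\theta$ modulo $q$, the values $a_i\langle\theta,\psi_j(x_i)\rangle$ are independent and uniform within each of the $A$ sets. Fourier inversion and Hölder's inequality over these sets bound the probability of the equation by
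$$\Big(\frac1q\sum_{y\bmod q}e^{-4bA\|y/q\|^2}\Big)^{g_j}\le\Big(\frac1q+\frac C{\sqrt A}\Big)^{g_j}.$$
Multiply over $j$. For (2.2), take $\delta=1/2$ and $A=\lfloor R/4\rfloor$. ∎

**Lemma 2.3.** *Fix a prime power $q$. Uniformly over measures $0\le\nu\le\mu$, at most $e^{o(N)}$ polynomials $f$ modulo $q$ satisfy $|\int\mathrm e(f/q)\,d\nu|\ge m^{-3}$.*

*Proof.* Take $A=\lfloor\sqrt m\rfloor$ and $t=4Am^{d-1}$. The average over $f$ of $|\int\mathrm e(f/q)\,d\nu|^t$ is the $\nu^{\otimes t}$-measure of a relation $\sum\pm\phi(x_i)\equiv0$ with fixed signs. By Lemma 2.2 and Markov's inequality, the number in question is at most $m^{3t}q^{\delta N+o(N)}$. Here $t\log m=o(N)$, and $\delta$ is arbitrary. ∎

Write $\tilde x=(1,x)$ and $\operatorname{lin}X=\dim\operatorname{span}\{\tilde x:x\in X\}$. For $d=2$ we may identify $\phi(x)$ with $\tilde x\tilde x^{\mathsf T}$.

**Lemma 2.4.** *Let $d=2$. If $\sum_{y\in Y}a_y\phi(y)\in\operatorname{span}\phi(X)$ with all $a_y\ne0$, then*
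$$\operatorname{lin}(X\cup Y)-\operatorname{lin}X\le|Y|-\operatorname{lin}Y.$$

*Proof.* Let $P$ have columns $\tilde y$, and let $\Pi$ be the quotient map by $\operatorname{span}\{\tilde x:x\in X\}$. Then $(\Pi P)\operatorname{diag}(a)P^{\mathsf T}=0$. Apply Sylvester's rank inequality. ∎

## 3. The tower of moduli, and Theorems 2 and 3

Fix $0<h'<h\le1$. Let $T\subset\Omega$ satisfy $\mu(T)\ge1-e^{-cm}$ and $\mu(x)\le2^{-hm}$ for $x\in T$. Let $\nu$ be the restriction of $\mu$ to $T$, and put $J=\lfloor h'm\rfloor$.

For an integer polynomial $f$, define
$$S_j=\{x\in\Omega:2^j\mid f(x)\},\qquad W_j=2^j\nu(S_j).$$
These depend only on $f\bmod2^j$. We have $W_0\le1$, $W_j\le2W_{j-1}$, and
$$W_j-W_{j-1}=\sum_{a\bmod 2^j,\ a\text{ odd}}\ \int\mathrm e(af/2^j)\,d\nu.\tag{3.1}$$
Say that $f$ *jumps* at level $j$ if this difference exceeds $m^{-2}$.

**Proposition 3.1.** *For every $M$ there are a constant $j_0\ge2$ and a set $\mathcal L\subset\mathbb F_2^N\setminus\{0\}$ of size at most $e^{o(N)}$ such that:*

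*(a) if $f\bmod2\notin\mathcal L\cup\{0\}$, then $f$ does not jump at any level $j\le j_0$;*

*(b) for $j_0<j\le J$, at most $e^{-MN}2^{jN}$ residues modulo $2^j$ jump at level $j$.*

*Proof.* For any fixed $j_0$, part (a) follows from (3.1) and Lemma 2.3: let $\mathcal L$ consist of the nonzero reductions of the polynomials that jump at these levels.

For (b), let $Q=2^{j_0}$ and $t=Qm^{d-1}$, and take $f$ uniform modulo $2^j$. By orthogonality,
$$\mathbb E(W_j-W_{j-1})^t=\int\kappa\,d\nu^{\otimes t},$$
where $\kappa$ counts the relations $\sum a_i\phi(x_i)\equiv0\pmod{2^j}$ with every $a_i$ odd.

If the nullity modulo 2 is $s$, then $\kappa\le2^{js}$. If $\kappa>0$, there is a relation modulo $Q$ with odd coefficients. By (2.2), this event has measure at most $Q^tQ^{-c_*N}$. Splitting at $s_0=C'm^{d-1}$ and using (2.1),
$$\int\kappa\,d\nu^{\otimes t}\le2^{ms_0}Q^{t-c_*N}+2^t\sum_{s>s_0}2^{-(h-h'-o(1))ms}.$$
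Choose $C'$ large, and then $Q$ large. Since $t=o(N)$, the right side is at most $e^{-(M+1)N}$. As $t$ is even, Markov's inequality applies, and it costs only $m^{2t}=e^{o(N)}$. ∎

Call $f$ *ordinary* if $f\bmod2\notin\mathcal L\cup\{0\}$. An ordinary $f$ satisfies $W_j\le2$ at all levels $j\le J$ before its first jump. If the first jump is at $j\le J$, then $j\ge3$ and $W_j\le4$.

**Proposition 3.2.** *With probability at least $1-e^{-cN}$, every primitive $f$ vanishing at $x_1,\dots,x_N$ satisfies $\nu(Z(f))\le2^{1-J}$.*

*Proof.* For a large constant $C''$, at most $u=C''m^{d-1}$ points lie outside $T$, except with probability $e^{-N}$. The probability that this holds, and that the sample lies in $S_j$ for some ordinary residue whose first jump is at $j$, is at most
$$e^{-MN}2^{jN}\cdot2^N(4\cdot2^{-j})^{N-u}\le e^{-MN}8^N2^{mu}.$$
Choose $M$ large and sum over $j\le J$.

By Lemma 2.1(b), some member of $\mathcal L$ vanishes on the sample with probability at most $e^{o(N)}(1-b^d)^N$. Every remaining primitive $f$ vanishing on the sample has $W_J\le2$, and $Z(f)\subset S_J$. ∎

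If $x_i$ is redundant, the normal of the span of the other $N-1$ points vanishes on the whole sample. This normal is independent of $x_i$. Hence
$$\mathbb P(\text{some }x_i\in T\text{ is redundant in }(x_1,\dots,x_N))\le N2^{1-J}+e^{-cN}.\tag{3.2}$$

**Proof of Theorem 3.** Apply (3.2) with $T=\Omega$, $h=1$, and $h'$ arbitrarily close to $1$. The event $x_1=x_2$ gives the lower bound. ∎

**Proof of Theorem 2.** Let $\beta=p^2+(1-p)^2$.

(a) By Jensen's inequality, the binary entropy of $p$ strictly exceeds $\log_2(1/\beta)$. Choose $h'<h$ strictly between these numbers. Let $T$ be the image of the sign vectors whose proportion of $+1$'s is within a small $\delta$ of $p$. For such a vector $w$, both $w$ and $-w$ have probability at most $2^{-hm-1}$, because cross-entropy is at least entropy. So $T$ meets our hypotheses, and the right side of (3.2) is $o(\beta^r)$.

For a large constant $C$, the probability that at least $C$ points lie outside $T$ is at most $(Ne^{-cm})^C=o(\beta^r)$. It remains to consider circuits of size less than $C$.

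A circuit $Y$ with $|Y|\ge3$ consists of distinct cube points, so $\operatorname{lin}Y\ge3$. Lemma 2.4 with $X=\varnothing$ gives $|Y|-\operatorname{lin}Y\ge3$. Thus three of its points lie in the affine span of their predecessors, which contains $O(1)$ cube points. Such circuits contribute $O(N^C(1-b)^{3m})=o(\beta^r)$.

A given pair of points coincides with probability $\beta^r+(1-\beta)^r\sim\beta^r$. All atoms are exponentially small, so Bonferroni's inequalities show that some pair coincides with probability $(1+o(1))\binom N2\beta^r$.

(b) Put $k=n-N$. Use the same $T$, or $T=\Omega$ if $p=1/2$. If the rank is below $N$, some $N-1$ points span all the others. For $n\le2N$, Proposition 3.2 and $\mu(T^c)\le e^{-cm}$ therefore give
$$\mathcal P_p(r,n)\le\binom n{k+1}e^{-cm(k+1)}+e^{-cN}.$$
For $n>2N$, apply this to $\lfloor n/(2N)\rfloor$ disjoint blocks of $2N$ points.

For the lower bounds, use the events $x_1=\dots=x_{k+2}$ and $\xi_1=\xi_2$. Their probabilities are at least $b^{r(k+2)}$ and $\beta^n$. ∎

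## 4. Dependencies in degree two

From now on $d=2$ and $\mu$ is uniform. In the next two lemmas, $C_0$ is a fixed positive integer.

**Lemma 4.1.** *Let $H\subset\mathbb Q^N$ have dimension at most $C_0m$, and let $1000C_0\le\lambda\le m^2/1000$. The probability that $\sum_{i\le\lambda}a_i\phi(x_i)\in H$ for some rationals $a_i$, all nonzero, is at most $2^{-m\min(\lambda,m)/50}$.*

*Proof.* Write $x_i=(y_i,z_i)$, where $z_i$ has $\lfloor m/2\rfloor$ bits. Put $g=\lfloor\min(\lambda,m)/8\rfloor$. A $g$-dimensional space contains at most $2^g$ zero-one vectors. So, except with probability $4^g2^{-3gm/8}$, there is a set $I$ of $g$ indices among the first $2g$ for which the vectors $y_i$ are linearly independent.

Condition on all $y_i$, and on $z_i$ for $i\notin I$. Choose linear forms $\theta_i$ dual to $(y_i)_{i\in I}$. Pairing the relation $\sum a_i\phi(x_i)=v\in H$ with the quadratic polynomial $\theta_i(y)z_j$ gives
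$$a_iz_{ij}=L_{ij}(a,v)\qquad(i\in I),$$
where $L_{ij}$ is a fixed linear form on $\mathbb Q^\lambda\times H$.

Reveal these $u=g\lfloor m/2\rfloor$ bits one at a time, and track the solution space of the equations revealed so far. Suppose a solution with all $a_i\ne0$ survives to the end. Then at each step, at most one value of the bit leaves the space unchanged. The space shrinks at most $\lambda+C_0m\le u/20$ times.

The bit string is thus determined by the positions where the space shrinks and the bits at those positions. There are at most $\sum_{i\le u/20}\binom ui2^i\le2^{u/2}$ such strings. Finally,
$$4^g2^{-3gm/8}+2^{-u/2}\le2^{-gm/5},\qquad g\ge\min(\lambda,m)/10.\qquad∎$$

**Lemma 4.2.** *There is $L=L(C_0)$ with the following property. Let $V\subset\mathbb F_2^N$ have dimension at most $C_0m$. Partition $\Omega$ according to the coset $\phi(x)+V$, and let $E(V)$ be the union of the classes with at least $L$ points. Then $|E(V)|\le2^{m/2}$.*

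*Proof.* Put $g=3C_0$ and $L=2^{g+1}$. Any $2^g$ distinct lifts $\tilde x$ include $g+1$ that are independent over $\mathbb F_2$. So we can greedily choose at least $|E(V)|/(2g+2)$ disjoint tuples $(x_0,\dots,x_g)$, each within one class and with independent lifts.

By averaging, some linear map $\alpha:\mathbb F_2^{m+1}\to\mathbb F_2^g$ satisfies $\alpha\tilde x_0=0$ and $\alpha\tilde x_i=e_i$ ($1\le i\le g$) for at least a $2^{-g(g+1)}$ fraction of the tuples. Let $u$ be the number of these tuples. For each of them,
$$(\tilde x_i\tilde x_i^{\mathsf T}-\tilde x_0\tilde x_0^{\mathsf T})\alpha^{\mathsf T}=\tilde x_ie_i^{\mathsf T}.$$
These matrices lie in a linear image of $V$. For each $i$, the $u$ distinct vectors $\tilde x_i$ span at least $\log_2u$ dimensions. Hence $g\log_2u\le C_0m$, and so $|E(V)|=O(2^{m/3})$. ∎

**Lemma 4.3.** *If a finite list of vectors has rank $\rho$ and no circuit of size greater than $\lambda\ge1$, then its nonzero vectors are covered by at most $\rho$ subspaces of dimension at most $\lambda^2$.*

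*Proof.* We use a theorem of Seymour, published in [DOO]: if $C$ is a largest circuit of a connected matroid, then every circuit of the contraction by $C$ has fewer than $|C|$ elements.

Induct on $\lambda$. For $\lambda=1$ the nonzero vectors are independent. In general, delete the zero vectors. Ranks add over connected components, so assume the matroid is connected with at least two elements.

Contract a largest circuit $C$. By induction, the nonzero vectors of the quotient are covered by at most $\rho-1$ subspaces of dimension at most $(\lambda-1)^2$. Take their preimages, together with $\operatorname{span}C$. ∎

**Lemma 4.4.** *Fix $\varepsilon>0$, and let $n\le2N$ and $1\le s\le m$. The probability that $x_1,\dots,x_n$ contain a set of fewer than $N^{1-\varepsilon}$ distinct points with nullity at least $s$ is at most $(n2^{-m})^s$.*

*Proof.* A minimal such set $X$ has nullity exactly $s$, and all its points are redundant. Let $\rho$ be its rank. Build $X$ in blocks, each a circuit modulo the span of the earlier blocks. Omitting one point from each block gives an ordered basis.

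A block $Y$ of size $\lambda$ raises the rank by $\lambda-1$. By Lemma 2.4, it raises $\operatorname{lin}$ by at most
$$\min(\operatorname{lin}Y,\ \lambda-\operatorname{lin}Y)\le\tfrac23(\lambda-1),$$
where we used $\operatorname{lin}Y\ge\min(\lambda,2)$.

Consider the shortest initial sequence of blocks whose rank $v$ is at least $\min(\rho,m/2)$.

- If $v\le m$, the first $v$ basis points have $\operatorname{lin}\le2v/3$. For random points this has probability at most $2^{v-mv/9}$.
- If $v>m$, the last of these blocks has more than $m/2$ points, and the earlier ones have rank less than $m/2$. By Lemma 4.1, for given block positions the corresponding basis points have probability at most $2^m2^{-m^2/100}$. The factor $2^m$ accounts for the omitted point.

So the basis lies in a fixed subset of $\Omega^\rho$ of density at most $2^{-cm\min(\rho,m)}$. By Lemma 2.1(a), each of the other $s$ points has at most $e^{C\sqrt\rho}$ possible values, and $s\le e^{C\sqrt\rho}$. The contribution of rank $\rho$ is therefore at most
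$$(n2^{-m})^s\cdot n^\rho e^{Cs\sqrt\rho}\,2^{-cm\min(\rho,m)}.$$
Both $\rho\log n$ and $s\sqrt\rho$ are $o(m\min(\rho,m))$, uniformly. For the latter, use $s\le e^{C\sqrt\rho}=o(m)$ if $\rho\le\log m$, and $s\le m$ otherwise. Sum over $\rho$. ∎

## 5. The last levels of the tower

Fix $\varepsilon\in(0,1/10]$. With $c_*,C_*$ from (2.2), choose constants in this order:

1. an integer $C_1\ge C_*$ with $C_1^{c_*}\ge e^{13}$;
2. $\gamma=1/(100C_1)$, $C_0=20/\gamma$ and $\lambda_0=1000C_0$;
3. $\eta=\varepsilon/(4\lambda_0)$ and $C_2=10/\eta$;
4. a power of two $Q=2^\tau\ge C_1$ with $Q^{c_*}\ge e^{21C_2+12}$;
5. $\varepsilon_0\in(0,1/20)$, sufficiently small in terms of all the above.

Apply Proposition 3.1 with $T=\Omega$, $h=1$, $h'=1-\varepsilon_0$ and $M=10$. This fixes $J$, $\mathcal L$ and the meaning of "ordinary" for the rest of the paper.

Call $f$ *regular* if there is a set $F(f)\subset\Omega$ of rank at most $C_0m$ with
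$$|Z(f)\setminus F(f)|\le6N^{1+\varepsilon}.$$
Fix one such set for each regular $f$. Put $u_0=\lceil m^{5/4}\rceil$.

**Proposition 5.1.** *For $N\le n\le2N$, with probability at least $1-e^{-N}$:*

*(i) any $u_0$ of the points $x_1,\dots,x_n$ have rank greater than $C_0m$;*

*(ii) every ordinary $f$ vanishing at these points is regular.*

*Proof.* Write $K_j=2^{m-j}$. Let $j_*=\lceil(1-2\varepsilon_0)m\rceil$, and let $J'$ be the largest $j$ with $K_j\ge N^{1+\varepsilon}$. For $j_*\le j\le J'$ put
$$t_j=2\lceil C_2N/\log K_j\rceil.$$
Then $2C_1m\le t_j=o(N)$. For a list $X$, let $\Lambda(X)=\mathbb Z^N\cap\operatorname{span}\phi(X)$.

In Steps 1–4, $f$ is uniform modulo $2^m$. If $X$ is an independent list of $w$ points, the image of the evaluation map $\mathbb Z^N\to\mathbb Z^w$ has index at most $w^{w/2}\le m^w$, by Hadamard's inequality. Consequently, for any levels $j(x)\le m$,
$$\mathbb P_f\big(x\in S_{j(x)}\text{ for all }x\in X\big)\le\prod_{x\in X}m2^{-j(x)}.\tag{5.1}$$

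**Step 1: removing a set of small rank.** We build an independent list $B\subset S_{j_*}$, starting from the empty list. Write $H=\operatorname{span}\phi(B)$, and let $V$ be the reduction of $\Lambda(B)$ modulo 2. Both have dimension $|B|$. While $|B|\le C_0m$, make one of the following moves if possible, chosen by a fixed rule:

- append a point $x\in S_{j_*}\cap E(V)$ with $\phi(x)\notin H$;
- append all but one point of a circuit modulo $H$ in $S_{j_*}$ whose size $\lambda$ lies in $[\lambda_0,C_1m]$.

Given the current list, a move that appends $v$ points has at most $2^{(1-\gamma)mv}$ possible outcomes, over all $f$. For the first move this is Lemma 4.2. For the second, Lemma 4.1 gives at most $2^{(1-2\gamma)m\lambda}\le2^{(1-\gamma)m(\lambda-1)}$ outcomes.

So at most $2^w2^{(1-\gamma)mw}$ lists of length $w$ can arise. Say that the procedure *overflows* if it reaches $|B|>C_0m$. By (5.1), this has probability at most
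$$\sum_{w>C_0m}(2mK_{j_*}2^{-\gamma m})^w\le e^{-10N}.$$

Otherwise take the final $B,H,V$, and put $F=\{x:\phi(x)\in H\}$. These depend only on $f\bmod2^{j_*}$. Since no move is possible:

- **(A)** each coset of $V$ contains $\phi(x)$ for fewer than $L$ points $x\in S_{j_*}\setminus F$;
- **(B)** $S_{j_*}$ has no circuit modulo $H$ with size in $[\lambda_0,C_1m]$.

**Step 2: excluding long relations.** For $j_*\le j\le J'$, a *long relation at level $j$* is an independent list $(B',X_0,X_1)$ such that:

- $B'\subset S_{j_*}$ and $|B'|\le C_0m$;
- $X_0,X_1\subset S_j$, and $\lambda=|X_1|$ satisfies $\max(|X_0|,C_1m)\le\lambda\le t_j$;
- for some prime power $q\in[Q,m^5]$, some units $a_x$ modulo $q$, and some $y\in\Omega$,
$$\sum_{x\in X_1}a_x\phi(x)\in\Lambda(B'\cup X_0)+\mathbb Z\phi(y)+q\mathbb Z^N.$$

We claim that one exists with probability at most $e^{-10N}$.

Fix $q$ and the three lengths. Given $B'$ and $X_0$, there are at most $2^mq^{C_0m+2\lambda+1}$ choices of the coefficients and of the value of the sum modulo $q$. Count the lists using (2.2), and then apply (5.1). Since $mq\le K_j^4\le K_{j_*}^4$, the expected number of long relations is at most
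$$\big(2^mm^5K_{j_*}^{5C_0m}\big)\cdot K_j^{10\lambda}\cdot\min(q,\lambda/m)^{-c_*N}.$$
The first factor is at most $e^N$, because $\varepsilon_0$ is small. If $\lambda\le Qm$, the second is at most $e^N$ for the same reason, and the third is at most $e^{-13N}$. If $\lambda>Qm$, the second is at most $e^{21C_2N}$ and the third is at most $Q^{-c_*N}$.

In both cases the product is at most $e^{-11N}$. There are polynomially many choices of $q$ and the lengths, so the claim follows.

**Step 3: subspaces contain few points.** Suppose there is no overflow and no long relation at level $i$. Let $X\subset S_i\setminus F$ have rank at most $t_i$ modulo $H$. We claim that
$$\text{all circuits of $X$ modulo $H$ have size below }\lambda_0,\qquad\text{and}\qquad|X|\le N.\tag{5.2}$$

Suppose such a circuit has more than $C_1m$ points; it has at most $t_i+1$. By Cramer's rule, there are nonzero integers $a_x$ of size at most $N^{N/2}$, indexed by the circuit, with $\sum a_x\phi(x)\in\Lambda(B)$. Their product has size $\exp(O(m^4\log m))$. By Chebyshev's estimate, some prime $q\in[m,m^5]$ divides none of them. Taking one point of the circuit as $y$, with $B'=B$ and $X_0=\varnothing$, gives a long relation. This contradiction and (B) prove the first assertion.

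By Lemma 4.3, $\phi(X)$ is covered by at most $t_i$ subspaces $H'\supset H$ with $\dim(H'/H)\le\lambda_0^2$. The reduction of $H'\cap\mathbb Z^N$ modulo 2 consists of at most $2^{\lambda_0^2}$ cosets of $V$. By (A), $|X|\le L2^{\lambda_0^2}t_i\le N$.

**Step 4: one more level.** Put $W'_j=|S_j\setminus F|/K_j$. Let $J<j\le J'$, $i=j-\tau$ and $t=t_i$. Condition on $f\bmod2^i$. Suppose that there is no overflow, that there is no long relation at level $i$, and that $W_i'\le3$. We claim that
$$\mathbb P\big(W'_j-W'_{j-1}>K_i^{-\eta/3}\big)\le e^{-10N}.\tag{5.3}$$

Write $f\equiv f_0+2^ig\pmod{2^j}$, with $g$ uniform modulo $Q$, and let $Y=S_i\setminus F$. As in (3.1),
$$W'_j-W'_{j-1}=\frac1{K_i}\sum_{x\in Y}\ \sum_{a\bmod Q,\ a\text{ odd}}\mathrm e\Big(\frac{a(2^{-i}f_0(x)+g(x))}Q\Big).$$
Its $t$-th moment is at most $(Q/K_i)^t$ times the number of lists in $Y^t$ that have a relation modulo $Q$ with all coefficients odd.

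In such a list, at least $t/2$ members are redundant modulo $H$. Otherwise, let $X_1$ be the nonredundant members, and let $X_0$ be a basis of the others modulo $H$. Then $(B,X_0,X_1)$ is a long relation with $q=Q$, a contradiction.

Fix a basis of the list modulo $H$. Every redundant member lies in a fundamental circuit, and the number of fundamental circuits is the nullity. By (5.2), each has at most $\lambda_0$ members; a repeated point gives a circuit of size two. So the nullity modulo $H$ is at least $s=\lceil t/(2\lambda_0)\rceil$.

Thus at least $s$ members lie in the span of $H$ and their predecessors. By (5.2), each of these has at most $N$ possible values. The number of lists is therefore at most $2^tN^s(3K_i)^{t-s}$.

Since $N/K_i\le K_i^{-\varepsilon/2}$, the $t$-th moment is at most $(6QK_i^{-\eta})^t$. Markov's inequality bounds the probability in (5.3) by $K_i^{-\eta t/2}\le e^{-10N}$.

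**Step 5: returning to the sample.** Say that an ordinary $f$ is *bad at level* $j\le J'$ if one of the following holds:

- $j\le J$ and $f$ jumps at $j$;
- $j=j_*$ and the procedure overflows;
- $j\ge j_*$ and there is a long relation at level $j$;
- $j>J$, there is no overflow, and $W'_j-W'_{j-1}>K_{j-\tau}^{-\eta/3}$.

Each condition depends only on $f\bmod2^j$. The thresholds in the last condition sum to $o(1)$. Hence $W'_i\le3$ at all levels $i\in[j_*,J']$ before the first bad level. In particular, an ordinary $f$ that is never bad is regular, because $Z(f)\subset S_{J'}$.

By Proposition 3.1 and Steps 1, 2 and 4, at most $3e^{-10N}2^{jN}$ ordinary residues modulo $2^j$ are first bad at $j$. Each satisfies $|S_j\setminus F|\le6K_j$, where we replace $F$ by $\varnothing$ if $j\le J$. Also $|F|\le e^{C\sqrt m}$, by Lemma 2.1(a).

By (2.1) and a union bound, (i) fails with probability at most $\exp(-cm^{9/4})$. When (i) holds, fewer than $u_0$ sample points lie in $F$. So, for a fixed residue as above, the probability that (i) holds and $x_1,\dots,x_N\in S_j$ is at most
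$$2^Ne^{Cu_0\sqrt m}(6\cdot2^{-j})^N=e^{o(N)}12^N2^{-jN}.$$
Summing over the residues and the levels proves the proposition. ∎

## 6. Proof of Theorem 1

Put $k=n-N$. In the sign variables, call a subset of the cube *special* if it has the form
$$\{w:w_aw_b=\sigma,\ w_cw_d=\sigma'\},$$
where $\{a,b\}$ and $\{c,d\}$ are distinct two-element sets and $\sigma,\sigma'\in\{\pm1\}$. This set has density $1/4$ and is the support of the quadratic $(w_a+\sigma w_b)(w_c+\sigma'w_d)$. There are $12\binom r4+4\binom r3\sim r^4/2$ special sets.

Define three events:

- $\mathcal A$: the sample has fewer than $N$ distinct points;
- $\mathcal B$: the sample misses some special set;
- $\mathcal C$: some primitive $f$ with $f\bmod2\in\mathcal L$ vanishes on the sample.

Both $\mathcal A$ and $\mathcal B$ force the rank below $N$, and $\mathbb P(\mathcal A)=\mathcal D(r,n)$.

### The lower bound

Two distinct special sets cover at least $3/8$ of the cube. Bonferroni's inequalities therefore give $\mathbb P(\mathcal B)\sim\frac12r^4(3/4)^n$.

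The event $\mathcal A$ forces a repetition among the first $N$ points. Conditional on missing a given special set, this has probability $O(N^22^{-m})$. So $\mathbb P(\mathcal A\cap\mathcal B)=o(\mathbb P(\mathcal B))$, which proves the lower bound.

### The event $\mathcal C$

We show that
$$\mathbb P(\mathcal C\setminus\mathcal B)=o\big(\mathbb P(\mathcal A)+(3/4)^n\big).\tag{6.1}$$
We always have $\mathbb P(\mathcal C)\le e^{o(N)}(3/4)^n$ and $\mathbb P(\mathcal A)\ge2^{-m(k+1)}$. These bounds prove (6.1) for $k<m/10$. Assume now that $k\ge m/10$.

A nonzero polynomial function of degree at most two on $\mathbb F_2^m$ either has zero density at most $5/8$, or is the indicator of an affine subspace of codimension two [MS, Chs. 13 and 15]. Members of $\mathcal L$ of the first kind contribute at most $e^{o(N)}(5/8)^n$.

There are at most $4^{m+1}$ affine subspaces of codimension two. It therefore suffices to show, for each nonspecial one $E$, that
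$$\mathbb P(\text{the sample misses }E\text{ and has rank}<N)\le2^{-3m}(3/4)^n.\tag{6.2}$$
Write $E=\{\chi_I=\sigma,\ \chi_{I'}=\sigma'\}$, where $\chi_I=\prod_{a\in I}w_a$ and $I,I'$ are distinct nonempty sets of even size. Fix a prime $\ell>2^{40}$.

*Claim. Every nonzero $f$ modulo $\ell$ is nonzero on a subset of $E^c$ of density at least $2^{-10}$ in the cube.*

Suppose first that one of the two sets, say $I$, has at least five elements. Partition the sign cube into subcubes in which five chosen coordinates of $I$ vary. By Lemma 2.1(b), $f$ is not identically zero on at least a quarter of them. On such a subcube, $f=\sigma\chi_If$ is impossible, since the right side has only monomials of degree at least three. So $f$ is nonzero at a point of the subcube outside $E$. This gives density at least $2^{-7}$.

Otherwise, $E$ depends on at most eight coordinates. By Lemma 2.1(b), it is enough to find one point outside $E$ where $f\ne0$. If there is none, then $f=\sigma\chi_If=\sigma'\chi_{I'}f$. So the monomials of $f$ include four with supports
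$$U,\quad U\triangle I,\quad U\triangle I',\quad U\triangle I\triangle I',$$
each of size zero or two. These are either the empty set and the edges of a triangle, or the edges of a four-cycle. In both cases two of $I,I',I\triangle I'$ have size two, so $E$ is special. This proves the claim.

Apply Lemma 2.3 to the restriction of $\mu$ to $E^c$. For all but $e^{o(N)}$ polynomials modulo $\ell$, the zeros outside $E$ have density at most $3/(4\ell)+m^{-3}$. The probability in (6.2) is thus at most
$$\ell^N\Big(\frac3{4\ell}+m^{-3}\Big)^n+e^{o(N)}\Big(\frac34-2^{-10}\Big)^n.$$
The first term is at most $(2/\ell)^k(3/4)^n$. This proves (6.2), and hence (6.1).

### Ordinary polynomials when $k\ge m$

Ordinary residues whose first jump is at a given level $j\le J$ contribute at most
$$e^{-10N}2^{jN}(4\cdot2^{-j})^n\le 2^{-n}.$$
Those with no jump contribute at most $2^{JN}(2^{1-J})^n\le2^{N-0.9mk}$. The total is $O(0.7^n)$. With (6.1), this proves the theorem for $k\ge m$.

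### Ordinary polynomials when $k<m$

Call a list *admissible* if:

- its points are distinct and have rank below $N$;
- the normal of its span is regular;
- any $u_0$ of its points have rank greater than $C_0m$.

Suppose the sample has rank below $N$ and neither $\mathcal A$ nor $\mathcal C$ occurs. By Proposition 5.1, outside an event of probability $e^{-N}$, its distinct points form an admissible list. That list has length $N-1+s$ for some $1\le s\le k+1$. We claim that
$$\mathbb P\big((x_1,\dots,x_{N-1+s})\text{ is admissible}\big)\le(N^{1+3\varepsilon}2^{-m})^s.\tag{6.3}$$

An admissible list of this length has nullity at least $s$. Let $f$ be its normal. Repeatedly delete a uniformly chosen redundant point outside $F(f)$. Stop after $s$ deletions, or when fewer than $N^{1-\varepsilon}$ points are redundant. At each deletion there are at least $N^{1-\varepsilon}-u_0\ge N^{1-\varepsilon}/2$ choices. The span never changes, so the remaining points determine $f$.

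Fix a sequence of $a$ positions. Given the list, the procedure deletes exactly this sequence with probability at most $(2N^{\varepsilon-1})^a$. It can do so only if both of the following hold.

- The remaining points have a regular normal $f$, and the deleted points lie in $Z(f)\setminus F(f)$. Given the remaining points, this has probability at most $(6N^{1+\varepsilon}2^{-m})^a$.
- If $a<s$, the remaining points contain fewer than $N^{1-\varepsilon}$ distinct points with nullity at least $s-a$. By Lemma 4.4, this has probability at most $(n2^{-m})^{s-a}$.

The probability in (6.3) is therefore at most
$$\sum_{a=0}^sn^a(2N^{\varepsilon-1})^a(6N^{1+\varepsilon}2^{-m})^a(n2^{-m})^{s-a}\le(s+1)(24N^{1+2\varepsilon}2^{-m})^s,$$
which proves (6.3).

Let $P_v$ be the probability that the sample has exactly $n-v$ distinct points. Its partition into classes of equal points then has at least $n-2v$ singletons. Merging two singletons multiplies the probability of the partition by at least $2^{-m}$. Each resulting partition arises in at most $v+1$ ways. Thus, for $v\le k$,
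$$P_{v+1}\ge\frac{2^{-m}}{v+1}\binom{n-2v}2P_v\ge\frac{N^22^{-m}}{3(k+1)}P_v.$$

Given the partition, the distinct points form a uniform list of distinct points. This conditioning increases the bound (6.3) by a factor of at most two. The admissible samples therefore contribute at most
$$2\sum_{s=1}^{k+1}P_{k+1-s}(N^{1+3\varepsilon}2^{-m})^s\le2P_{k+1}\sum_{s\ge1}\big(3(k+1)N^{3\varepsilon-1}\big)^s=O\big((k+1)N^{3\varepsilon-1}\big)\,\mathbb P(\mathcal A).$$
Since $k<m$ and $\varepsilon\le1/10$, this is $o(\mathbb P(\mathcal A))$. Together with (6.1), it proves the first formula of Theorem 1.

For $k=0$, we have $\mathbb P(\mathcal A)=\binom N22^{-m}+O(N^44^{-m})$ and $\mathbb P(\mathcal C)\le e^{-cN}$. The last display contributes $O(N^{1+3\varepsilon}2^{-m})$. Since $\varepsilon$ is arbitrary, the second formula follows. ∎

## References

[ASW] E. Abbe, A. Shpilka, A. Wigderson, Reed–Muller codes for random erasures and errors, *IEEE Trans. Inform. Theory* 61 (2015).

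[BHL] I. Ben-Eliezer, R. Hod, S. Lovett, Random low-degree polynomials are hard to approximate, *Comput. Complexity* 21 (2012).

[BV] P. Baldi, R. Vershynin, Polynomial threshold functions, hyperplane arrangements, and random tensors, arXiv:1803.10868.

[DOO] G. Ding, B. Oporowski, J. Oxley, On infinite antichains of matroids, *J. Combin. Theory Ser. B* 63 (1995).

[Ha] G. Halász, Estimates for the concentration function of combinatorial number theory and probability, *Period. Math. Hungar.* 8 (1977).

[HSW] X. Hu, Z. Song, X. Wu, Sharp singularity asymptotics for discrete random matrices, arXiv:2609.39463.

[JR] S. Janson, A. Ruciński, The deletion method for upper tail estimates, *Combinatorica* 24 (2004).

[JSS] V. Jain, A. Sah, M. Sawhney, Singularity of discrete random matrices, arXiv:2010.06554.

[KT] R. Kueng, J. A. Tropp, Binary component decomposition, Part I: The positive-semidefinite case, *SIAM J. Math. Data Sci.* 3 (2021).

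[LP] M. Laurent, S. Poljak, On the facial structure of the set of correlation matrices, *SIAM J. Matrix Anal. Appl.* 17 (1996).

[Lu] K. Luh, Linear independence of random Boolean tensor powers at the dimension threshold, arXiv:2609.23858.

[MS] F. J. MacWilliams, N. J. A. Sloane, *The Theory of Error-Correcting Codes*, North-Holland, 1977.

[Ti] K. Tikhomirov, Singularity of random Bernoulli matrices, *Ann. of Math.* 191 (2020).

[Tr] J. A. Tropp, Simplicial faces of the set of correlation matrices, *Discrete Comput. Geom.* 60 (2018).

[We] V. K. Wei, Generalized Hamming weights for linear codes, *IEEE Trans. Inform. Theory* 37 (1991).
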